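\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\F}{\mathcal F}
\newcommand{\Ham}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbb T^3}
\newcommand{\he}{\hat e}

\begin{document}

\title[Stable anisotropic hair]{The Nonlinear Stability of Anisotropic Inflation for the Einstein-Maxwell-Scalar Field System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein-Maxwell-scalar field system in $1+3$ dimensions with an exponential potential and an exponential coupling. Kanno, Soda, and Watanabe found homogeneous solutions that inflate forever without becoming isotropic. We prove that these solutions are future stable, without symmetry assumptions, whenever they accelerate in every direction. The perturbed spacetimes are future causally geodesically complete, and every observer sees the same non-zero limiting anisotropy. Open sets of such data exist on every closed orientable $3$-manifold. Thus cosmic no-hair for power-law inflation fails in a stable way. In an explicit smaller parameter range, we also show that all small perturbations of the unstable isotropic solution are future complete, and that all those with non-zero electric flux develop anisotropic hair.
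\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Einstein-Maxwell-scalar field system describes a $4$-dimensional spacetime with metric $g$ containing a scalar field $\phi$ and a $2$-form $F$. We fix constants $\lambda>0$ and $\rho$, and we use the potential $V=e^{\lambda\phi}$ and the coupling function $f=e^{\rho\phi}$. The equations are
\begin{subequations}\label{E:system}
\begin{align}
\Ric_{\alpha\beta}&=\partial_\alpha\phi\,\partial_\beta\phi+Vg_{\alpha\beta}+f^2\big(F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac14g_{\alpha\beta}F_{\gamma\sigma}F^{\gamma\sigma}\big),\label{E:einstein}\\
\Box_g\phi&=\lambda V+\tfrac12\rho f^2F_{\alpha\beta}F^{\alpha\beta},\label{E:scalar}\\
dF&=0,\qquad d(f^2{*F})=0.\label{E:maxwell}
\end{align}
\end{subequations}
The matter obeys the dominant energy condition. It is convenient to set
\begin{equation}\label{E:parameters}
p=\frac2{\lambda^2},\qquad b=\frac12+\frac\rho\lambda,\qquad a=b-1+\frac pb,\qquad P=a+2b.
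\end{equation}
For $p>1$, the system has the isotropic inflating (FLRW) solution
\begin{equation}\label{E:FLRW}
g=-dt^2+t^{2p}\sum_{i=1}^3(dx^i)^2,\qquad V=p(3p-1)t^{-2},\qquad F=0
\end{equation}
on $[1,\infty)\times\T$. The principle of \emph{cosmic no-hair} asserts that accelerated expansion erases anisotropy, so that late-time observers see a spacetime like \eqref{E:FLRW}. However, Kanno, Soda, and Watanabe \cite{KSW} found a second solution, which we call the \emph{KSW solution}:
\begin{equation}\label{E:KSW}
\begin{gathered}
g=-dt^2+t^{2a}(dx^1)^2+t^{2b}\big((dx^2)^2+(dx^3)^2\big),\qquad V=v_*t^{-2},\\
fF=\sqrt{w_*}\,t^{a-1}dx^1\wedge dt,\qquad v_*=\tfrac12(P-1)(a+b),\quad w_*=(P-1)(b-a).
\end{gathered}
\end{equation}
Throughout the article we assume that
\begin{equation}\label{E:range}
b>p\qquad\text{and}\qquad a>1.
\end{equation}
Since $b-a=1-p/b$, these conditions say exactly that \eqref{E:KSW} has a non-zero electric field and accelerates in all three directions. Since $a-p=(b-1)(b-p)/b$, the second one is automatic if $b>p>1$. The question we address is whether the anisotropy of \eqref{E:KSW} survives inhomogeneous perturbations in the nonlinear theory. We state the answer roughly here. The precise statements are in Sections \ref{S:global} and \ref{S:asymptotics}.

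\begin{quote}
\textbf{Main Results.} Assume \eqref{E:range}.

(1) The KSW solution is future stable under small perturbations without symmetry. So is every expanding Bianchi I solution with non-zero electric field. The perturbed spacetimes are future causally geodesically complete. The principal curvatures of the time slices, multiplied by $t$, converge uniformly to $(a,b,b)$.

(2) Every closed orientable $3$-manifold carries a non-empty open set of data whose developments behave in this way.

(3) Assume in addition that
\begin{equation}\label{E:slow}
2(b-p)<p-1.
\end{equation}
Then \emph{every} small perturbation of the FLRW solution is future causally geodesically complete. Along each future-inextendible causal curve, the solution approaches either the FLRW state or a KSW state. If the electric flux through some closed surface is non-zero, then the second alternative holds on a non-empty open subset of future infinity.
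\end{quote}

\begin{remark}
The anisotropy does not depend on the foliation. The eigenvalues of the Ricci endomorphism converge, up to a common factor, to three distinct values, while an isotropic spacetime has at most two. See Remark \ref{R:invariant}.
\end{remark}

\begin{remark}
The acceleration in \eqref{E:system} is driven by the potential. Our results do not concern the no-hair conjecture for a positive cosmological constant.
\end{remark}

\begin{remark}
The substitution $(F,\rho)\mapsto(f^2{*F},-\rho)$ preserves \eqref{E:system}. It turns each of our results into one about magnetic hair.
\end{remark}

\subsection{Comparison with previous work}

For homogeneous spacetimes, no-hair theorems were proved by Wald \cite{Wald} for a cosmological constant and by Kitada and Maeda \cite{KM} for an exponential potential. The theory without symmetry began with Friedrich \cite{Fr}; see \cite{Le} for a recent treatment of de Sitter space. Ringstr\"om \cite{Ri08} developed an energy method for scalar fields, and Rodnianski and Speck \cite{RS} extended it to irrotational fluids. The stability of \eqref{E:FLRW} with $F=0$ is due to Heinzle and Rendall \cite{HR} for a discrete set of exponents and to Ringstr\"om \cite{Ri09} for all $p>1$. Luo and Isenberg \cite{LI} included a Maxwell field with $\rho=0$. In all of these theorems the geometry isotropizes. This remains true for the extremely tilted fluids of \cite{FMO}.

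Inflation with anisotropic hair was proposed in \cite{WKS09}. The paper \cite{KSW} shows that \eqref{E:KSW} is a stable fixed point among axisymmetric Bianchi I solutions. Hervik, Mota, and Thorsrud \cite{HMT} studied its stability in homogeneous classes with spatial curvature. Inhomogeneous perturbations of anisotropic inflation have been treated at the linearized level, for example in \cite{WKS10}. See \cite{MS} and the survey \cite{MR} for the relation to Wald's theorem. We know of no earlier nonlinear stability theorem, without symmetry, for an accelerating solution whose geometry does not isotropize.

\subsection{Comments on the analysis}

Our starting point is the mechanism of Rodnianski and Speck \cite{RS}. Accelerated expansion acts as friction in the equations for suitably rescaled variables, and it makes spatial derivatives small compared with time derivatives. They obtain this smallness by integrating in time at the cost of a derivative, and it holds when the rate of expansion beats a competing rate coming from the matter.

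In \cite{RS} the mechanism is used to prove convergence to an isotropic state. Here we use the fact that it does not select any particular state. It only reduces the dynamics along each worldline to an ODE, a picture that is familiar in cosmology \cite{LEUW}. In the time $\tau=\ln t$, our rescaled variables $U$ satisfy
\[
\partial_\tau U=\mathcal P(U)+t^{-\nu}(\text{first-order symmetric operator})\,U ,
\]
with $\mathcal P$ a quadratic polynomial. We show that the last term is negligible if the ODE separates nearby orbits at a slower rate than $t^{\nu}$. At a KSW state the separation rate is zero, and $\nu$ can be any number in $(0,a-1)$. At the FLRW state, which is a saddle, the two rates are $2(b-p)$ and $p-1$. This is the origin of \eqref{E:slow}. A competition of the same type occurs for fluids in \cite{Ol}.

The rescaled geometry has a direction of anisotropy that varies from point to point. In (3), it also changes by an amount of order one, at a time that depends on the point. We therefore do not subtract a background metric, and we replace the wave coordinates of \cite{RS} by a parallel frame in geodesic gauge. A symmetric hyperbolic reduction in this gauge was given by Fournodavlos and Smulevici \cite{FS}. The curl form that we use goes back to Ashtekar's variables; compare \cite{YS}. From the work of Fournodavlos, Rodnianski, and Speck \cite{FRS} on big bangs we take two devices. These are the use of structure coefficients, and the interpolation between pointwise estimates and a growing high-order energy. The monotone function of Section \ref{S:background} follows the Hamiltonian recipe of Heinzle and Uggla \cite{HU}.

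\subsection{Outline of the structure of the paper}
\begin{itemize}
\item Sections \ref{S:notation} and \ref{S:system} contain the notation, the initial value problem, and the rescaled variables.
\item In Section \ref{S:background}, we determine the global dynamics of the homogeneous equations.
\item In Sections \ref{S:reduced} and \ref{S:energies}, we derive the reduced equations and the energy inequality.
\item In Section \ref{S:orbits}, we study approximate solutions of the homogeneous equations.
\item In Section \ref{S:bootstrap}, we state and improve the bootstrap assumptions.
\item In Section \ref{S:global}, we prove global existence and geodesic completeness.
\item In Section \ref{S:asymptotics}, we derive the asymptotics and deduce the Main Results.
\end{itemize}

\section{Notation}\label{S:notation}

$\Sigma$ is a closed oriented $3$-manifold. It is parallelizable, and we fix a smooth global frame $X_1,X_2,X_3$ and a volume form. On $\T$ we take $X_i=\partial_i$. For a word $\alpha=(i_1,\dots,i_j)$ we write $|\alpha|=j$ and $X^\alpha=X_{i_1}\cdots X_{i_j}$. The array of all $X_iu$ is $Xu$. The norms $C^j$ and $H^j$ are defined using the $X^\alpha$ with $|\alpha|\le j$.

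The indices $I,J,L,Q\in\{1,2,3\}$ refer to an orthonormal frame and are summed when repeated. Components in this frame are treated as scalar functions. The symbol $u*w$ denotes a bilinear expression with constant coefficients. A prime denotes $\partial_\tau=t\partial_t$, where $\tau=\ln t$. Running constants $C$ never depend on the times $t_0$, $t$, $T$ introduced below.

\section{The Einstein-Maxwell-Scalar Field System}\label{S:system}

\subsection{The initial value problem}
Initial data on $\Sigma$ consist of a Riemannian metric $\bar g$, a symmetric tensor $\bar K$, functions $\mathring\phi,\mathring\pi$, and vector fields $\mathring E,\mathring B$. They represent the two fundamental forms, $\phi$ and its normal derivative, and the electric and magnetic parts of $fF$. All data in this article are smooth and satisfy the constraints
\begin{subequations}\label{E:constraints}
\begin{gather}
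\bar R+(\tr\bar K)^2-|\bar K|^2=\mathring\pi^2+|d\mathring\phi|^2+2V+|\mathring E|^2+|\mathring B|^2,\label{E:gauss}\\
\dv\bar K-d\tr\bar K=\mathring\pi\,d\mathring\phi-(\mathring E\times\mathring B)^\flat,\qquad \dv(f\mathring E)=\dv(f^{-1}\mathring B)=0.
\end{gather}
\end{subequations}
In wave coordinates and Lorenz gauge, \eqref{E:system} is a diagonal system of quasilinear wave equations. We use the resulting classical theorem \cite{CB,CBG}: such data have a smooth maximal globally hyperbolic development, unique up to isometry, into which every other globally hyperbolic development embeds.

\subsection{Geodesic gauge and the rescaled variables}
We place the data at a time $t_0\ge1$. Near the initial slice, the normal geodesics give coordinates in which $g=-dt^2+\bar g_t$. Let $e_0=\partial_t$. Choose an oriented orthonormal frame $e_I=e_I^iX_i$ on the initial slice and transport it parallelly along $e_0$. We define
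\begin{align*}
K_{IJ}&=t\,g(\nabla_{e_I}e_0,e_J),&\theta&=\tr K,& v&=t^2V,\\
\chi&=-\tfrac\lambda2t\,e_0\phi,& E_I&=tfF(e_I,e_0),& B_I&=\tfrac12tf\epsilon_{IJL}F(e_J,e_L),\\
\psi_I&=-\tfrac\lambda2t\,e_I\phi,&\Omega_{IQ}&=\tfrac12t\,\epsilon_{QJL}\,g(\nabla_{e_I}e_J,e_L),& S_{IJL}&=t\,g([e_I,e_J],e_L).
\end{align*}
By Koszul's formula, $\Omega$ and $S$ are related by a constant linear isomorphism. For a constant $\nu>0$, fixed in \eqref{E:exponents}, we set $\he_I^i=t^{1+\nu}e_I^i$. We group the variables as
\[
Y=(K,\chi,v,E,B),\qquad Z=(\Omega,\psi),\qquad U=(Y,Z,\he).
\]
The matrix $K$ is symmetric, so $Y$ ranges over a $14$-dimensional vector space.

\section{Background Solutions}\label{S:background}

\subsection{The homogeneous equations}
A Bianchi I solution is the development of translation-invariant data on $\T$. For such a solution $Z=0$, and Proposition \ref{P:reduced} below reduces to the ODE $Y'=\F(Y)$ given by
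\begin{equation}\label{E:ode}
\begin{aligned}
K'&=(1-\theta)K+\big(v+\tfrac12|E|^2+\tfrac12|B|^2\big)\mathrm{Id}-E\otimes E-B\otimes B,\\
\chi'&=(1-\theta)\chi+\tfrac1pv-\tfrac{2b-1}{2p}\big(|E|^2-|B|^2\big),\\
v'&=2(1-\chi)v,\\
E'&=\big(1+K-\theta+(2b-1)\chi\big)E,\\
B'&=\big(1+K-\theta-(2b-1)\chi\big)B.
\end{aligned}
\end{equation}
The constraint \eqref{E:gauss} becomes $\Ham(Y)=0$, where
\[
\Ham(Y)=\theta^2-|K|^2-2p\chi^2-2v-|E|^2-|B|^2 .
\]
Equations \eqref{E:ode} imply that $\Ham'=2(1-\theta)\Ham$. The solutions \eqref{E:FLRW} and \eqref{E:KSW} correspond to the equilibria
\[
Y_0=\big(p\,\mathrm{Id},\,1,\,p(3p-1),\,0,\,0\big),\qquad
Y_n=\big(b\,\mathrm{Id}-(b-a)n\otimes n,\,1,\,v_*,\,\sqrt{w_*}\,n,\,0\big),
\]
where $n\in S^2$. One checks this using $p=b(1+a-b)$. We set
\[
\M=\{Y_n:n\in S^2\},\qquad\mathcal B=\{\Ham=0,\ \theta>0,\ v>0,\ E\ne0\}.
\]
Then $\M$ is an embedded sphere contained in $\mathcal B$.

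Where $E\ne0$, we put
\[
w=|E|^2,\qquad n=E/|E|,\qquad k=K(n,n),\qquad m=Kn-kn,\qquad B_n=B\cdot n .
\]
We write the restriction of $K$ to $n^\perp$ as $h\,\mathrm{Id}+\hat K$ with $\hat K$ trace-free, so that $\theta=k+2h$. Then \eqref{E:ode} gives $n'=m$ and
\begin{equation}\label{E:khw}
\begin{aligned}
k'&=(1-\theta)k+v-\tfrac12w+\tfrac12|B|^2-B_n^2+2|m|^2,\\
h'&=(1-\theta)h+v+\tfrac12w+\tfrac12B_n^2-|m|^2,\\
w'&=2\big(1-2h+(2b-1)\chi\big)w.
\end{aligned}
\end{equation}

\subsection{Analysis of the homogeneous equations}

\begin{proposition}[Global attraction]\label{P:attractor}
Every solution of \eqref{E:ode} that starts in $\mathcal B$ exists for all later $\tau$ and satisfies $\dist(Y(\tau),\M)\to0$.
\end{proposition}

\begin{proof}
The conditions $\Ham=0$, $v>0$, and $E\neq0$ are preserved. Since $\theta^2\ge2v$, so is $\theta>0$. We have $\theta'=(1-\theta)\theta+3v+\frac12(|E|^2+|B|^2)$, and $\Ham=0$ gives $\frac23\theta^2\ge2v+|E|^2+|B|^2$. Hence
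\begin{equation}\label{E:theta}
\theta-\theta^2\le\theta'\le\theta .
\end{equation}
Since $\theta$ bounds all the variables through $\Ham=0$, the solution is global.

For $y=(k,h,\chi)$, consider the quadratic form $\langle y,y\rangle=4kh+2h^2-2p\chi^2$, which has signature $(+,-,-)$. The vector $y_*=(a,b,1)$ satisfies $\langle y_*,y_*\rangle=\varsigma$, where $\varsigma=2b(P-1)>0$. Write $y=\ell y_*+y^\perp$ with $\langle y_*,y^\perp\rangle=0$, and let $\|y^\perp\|^2=-\langle y^\perp,y^\perp\rangle\ge0$. Then
\[
\varsigma\ell=2bk+2(a+b)h-2p\chi ,
\]
and the constraint $\Ham=0$ reads
\begin{equation}\label{E:ell}
\varsigma\ell^2=\|y^\perp\|^2+2v+w+|B|^2+2|m|^2+|\hat K|^2 .
\end{equation}
In particular $\langle y,y\rangle>0$. The linear function $\theta$ does not vanish on the double cone $\{\langle y,y\rangle>0\}$, and it is positive at both $y$ and $y_*$. So these vectors lie in the same half of the cone, and $\ell>0$.

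From \eqref{E:ode} and \eqref{E:khw} we obtain
\begin{gather*}
\varsigma\ell'=(1-\theta)\varsigma\ell+\mathcal J,\\
\mathcal J=(P-1)(2v+w)+2(b-a)|m|^2+(1-b)|B|^2-(b-a)B_n^2 .
\end{gather*}
With $\sigma=(b-a)/(2b)\in(0,1)$, we also obtain
\[
\big(\ln(v^{1-\sigma}w^{\sigma})\big)'=2-\tfrac{2(b-a)}bh-\tfrac{2p}b\chi=2-2\theta+2(P-1)\ell .
\]
Let $\Theta=v^{1-\sigma}w^\sigma/\ell^2$. Then $\frac12\varsigma\ell(\ln\Theta)'=(P-1)\varsigma\ell^2-\mathcal J$. Inserting \eqref{E:ell}, we find that
\begin{equation}\label{E:monotone}
\begin{aligned}
\tfrac12\varsigma\ell\,(\ln\Theta)'&=(P-1)\big(\|y^\perp\|^2+|\hat K|^2\big)+2(2a+b-1)|m|^2\\
&\quad+(a+3b-2)|B|^2+(b-a)B_n^2 .
\end{aligned}
\end{equation}
All the coefficients are positive by \eqref{E:range}.

Now let $\check Y=(K/\ell,\chi/\ell,v/\ell^2,E/\ell,B/\ell)$ and $ds=\ell\,d\tau$. The linear part of $\F$ generates this scaling, and the rest of $\F$ is homogeneous under it. So $\check Y$ solves an autonomous system in $s$. By \eqref{E:ell}, $\check Y$ is bounded. Since $\Theta$ is non-decreasing, $\check Y$ stays in a compact set on which $v$ and $w$ are bounded below. Also $s\to\infty$, because $\theta\le C\ell$ and $\theta$ is bounded below by \eqref{E:theta}.

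By LaSalle's principle and \eqref{E:monotone}, $y^\perp$, $\hat K$, $m$, and $B$ vanish on the $\omega$-limit set of $\check Y$. This set is invariant, so \eqref{E:khw} forces $(v-\frac12w,v+\frac12w)$ to be parallel to $(a,b)$ on it. Together with $2v+w=\varsigma$, this gives $v=v_*$ and $w=w_*$ there. Hence $\dist(\check Y,\M)\to0$. Finally,
\[
(1/\ell)'=-1/\ell+\theta/\ell-\mathcal J/(\varsigma\ell^2)=-1/\ell+P-(P-1)+o(1).
\]
Thus $\ell\to1$, and the proposition follows.
\end{proof}

The next lemma concerns all $14$ directions, including those transverse to the constraint. Its axisymmetric part is essentially contained in \cite{KSW}.

\begin{lemma}[Linearization]\label{L:spectrum}
At each $Y_n$, the matrix $d\F$ has the eigenvalue $0$ with algebraic multiplicity two, and its other eigenvalues have negative real part. If $p>1$, then $d\F(Y_0)$ is block diagonal. It acts on $E$ as multiplication by $2(b-p)$, and its eigenvalues on the remaining variables are negative.
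\end{lemma}

\begin{proof}
Near $Y_n$ we use the variables $n,m,\hat K,B$, and $(k,h,\chi,v,w)$. To first order,
\[
n'=m,\qquad m'=(1-2a-b)m,\qquad\hat K'=(1-P)\hat K ,
\]
and $B$ decouples with eigenvalues $2-4b$, $2-a-3b$, $2-a-3b$. The variables $m$ and $B$ enter the remaining five equations quadratically, so we may set them to zero there. Let
\[
\zeta=h-p\chi-b(h-k),\qquad z=b\chi-h,\qquad q=\ln(w/v).
\]
Both $\zeta$ and $z$ vanish at $Y_n$. We compute that
\[
\zeta'=(1-\theta)\zeta,\qquad q'=4z,\qquad z'=(1-\theta)z+v(c_1-c_2e^q),
\]
where $c_1=b/p-1>0$ and $c_2=\frac bp(b-\frac12)+\frac12$. At $Y_n$ we have $c_2e^q=c_1$. So the linearized equations for these three variables close. Their eigenvalues are $1-P$ and the roots of $s^2+(P-1)s+4c_1v_*$, all of which have negative real part.

On the invariant set where $\zeta=z=0$ and $w/v=w_*/v_*$, we have $y=\chi y_*$ and
\[
\chi'=(1-P\chi)\chi+(P-1)v/v_*,\qquad v'=2(1-\chi)v .
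\]
This gives the last two eigenvalues, $-1$ and $2-2P$.

At $Y_0$, the fields $E$ and $B$ decouple, with eigenvalues $2(b-p)$ and $2-2p-2b$. The matrix $K-p\chi\,\mathrm{Id}$ decouples with eigenvalue $1-3p$. On the set where all three vanish, the last computation applies with $3p$ in place of $P$ and $p(3p-1)$ in place of $v_*$. It gives $-1$ and $2-6p$.
\end{proof}

\section{The Reduced System}\label{S:reduced}

We write the equations in two ways, one for pointwise estimates and one for energy estimates. Both are identities satisfied by actual solutions of \eqref{E:system}, so there is no constraint propagation to prove. Let
\[
D_I=te_I=t^{-\nu}\he_I^iX_i,\qquad(\curl\xi)_I=\epsilon_{IJL}D_J\xi_L .
\]

\begin{proposition}[Decomposition of the equations]\label{P:reduced}
A solution of \eqref{E:system} in geodesic gauge satisfies
\begin{align}
Y'&=\F(Y)+\mathcal R,\qquad \mathcal R=t^{-\nu}\he*XU+Z*Y+Z*Z,\label{E:Y}\\
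\Ham(Y)&=t^{-\nu}\he*XZ+Z*Z,\label{E:H}\\
\he_I'&=(1+\nu)\he_I-K_{IJ}\he_J,\label{E:e}\\
\psi_I'&=\psi_I-K_{IJ}\psi_J+D_I\chi,\label{E:psi}\\
S_{IJL}'&=S_{IJL}-K_{IQ}S_{QJL}-K_{JQ}S_{IQL}+K_{QL}S_{IJQ}+D_JK_{IL}-D_IK_{JL}.\label{E:S}
\end{align}
Moreover, regarding $K$ as a $3\times3$ array, there are constant symmetric matrices $A^I$ and a quadratic polynomial $\mathcal P$ with $\mathcal P(0)=0$ such that
\begin{equation}\label{E:hyperbolic}
U'=t^{-\nu}A^I\he_I^iX_iU+\mathcal P(U).
\end{equation}
\end{proposition}

\begin{proof}
We have $[e_0,e_I]=-t^{-1}K_{IJ}e_J$. This gives \eqref{E:e} and \eqref{E:psi}. Inserting it in the Jacobi identity for $e_0,e_I,e_J$ gives \eqref{E:S}.

Let $\overline{\Ric}$ be the Ricci tensor of $\bar g_t$. Then $t^2\overline{\Ric}$ is the sum of a linear expression in $D\Omega$ and a term $\Omega*\Omega$. So \eqref{E:H} is the constraint \eqref{E:gauss} on the slice. The standard evolution equation for the second fundamental form is
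\[
K'=(1-\theta)K+t^2\Ric|_{T\Sigma}-t^2\overline{\Ric}.
\]
Denote the components of $\F$ by $\F_K$, $\F_\chi$, and so on. Using $f'=-(2b-1)\chi f$, we obtain from \eqref{E:system} the equations $v'=\F_v$ and
\begin{equation}\label{E:matter}
\begin{aligned}
K'&=\F_K+2p\,\psi\otimes\psi-t^2\overline{\Ric},&\qquad\chi'&=\F_\chi+D_I\psi_I+\Omega*\psi,\\
E'&=\F_E+\curl B+Z*B,& B'&=\F_B-\curl E+Z*E .
\end{aligned}
\end{equation}
This proves \eqref{E:Y}. It also shows that $v$, $\he$, $(\chi,\psi)$, and $(E,B)$ satisfy equations of the form \eqref{E:hyperbolic}.

It remains to treat $(K,\Omega)$. Let $R_{\alpha\beta\gamma\sigma}=g(R(e_\alpha,e_\beta)e_\gamma,e_\sigma)$. We write $\approx$ for equality up to a polynomial in $U$ of degree at most two without constant term. The connection forms vanish on $e_0$, so the second structure equations give
\begin{align*}
t^2R_{0I0Q}&\approx K_{IQ}',&\tfrac14t^2\epsilon_{IJL}\epsilon_{QJ'L'}R_{JLJ'L'}&\approx\epsilon_{IJL}D_J\Omega_{LQ},\\
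\tfrac12t^2\epsilon_{QJL}R_{0IJL}&\approx\Omega_{IQ}',&\tfrac12t^2\epsilon_{IJL}R_{JL0Q}&\approx\epsilon_{IJL}D_JK_{LQ}.
\end{align*}
For an algebraic curvature tensor with vanishing Ricci trace, we have
\[
R_{0I0Q}=-\tfrac14\epsilon_{IJL}\epsilon_{QJ'L'}R_{JLJ'L'},\qquad\epsilon_{QJL}R_{0IJL}=\epsilon_{IJL}R_{JL0Q}.
\]
The first identity follows from $\Ric_{IQ}=\Ric_{00}=0$, and the second from $\Ric_{0I}=0$. In general they hold up to terms linear in $\Ric$, and $t^2\Ric\approx0$ by \eqref{E:einstein}. Hence
\[
K_{IQ}'\approx-\epsilon_{IJL}D_J\Omega_{LQ},\qquad\Omega_{IQ}'\approx\epsilon_{IJL}D_JK_{LQ}.
\]
For each fixed $Q$ this has the principal part of Maxwell's equations, which is symmetric.
\end{proof}

\section{Norms and Energies}\label{S:energies}

We use the energies $W_j=\|U\|_{H^j}=\big(\sum_{|\alpha|\le j}\|X^\alpha U\|_{L^2}^2\big)^{1/2}$.

\begin{lemma}[Energy inequality]\label{L:energy}
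Suppose that $|U|\le M_1$. There is a constant $A_0$, depending on $M_1$ but \textbf{not on $j$}, such that for all $j\ge1$,
\begin{equation}\label{E:energy}
W_j'\le\Big(A_0+C_jt^{-\nu}\big(1+\|XU\|_{L^\infty}\big)\Big)W_j+C_j\|XU\|_{L^\infty}W_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $X^\alpha$ to \eqref{E:hyperbolic}, multiply by $X^\alpha U$, and integrate. Since the $A^I$ are constant and symmetric, the principal term contributes at most $Ct^{-\nu}\|\he\|_{C^1}\|X^\alpha U\|_{L^2}^2$.

The commutator $[X^\alpha,\he^i_IX_i]U$ consists of the term $\he_I^i[X^\alpha,X_i]U$ and of products of derivatives of $X\he$ and $XU$ of total order at most $j-1$. By \eqref{E:moser}, its $L^2$ norm is at most $C_j(1+\|XU\|_{L^\infty})W_j$.

For $|\alpha|\ge1$, the expression $X^\alpha\mathcal P(U)-d\mathcal P(U)X^\alpha U$ is a sum of products of two derivatives of $XU$, of total order at most $j-2$. By \eqref{E:moser}, its $L^2$ norm is at most $C_j\|XU\|_{L^\infty}W_{j-1}$. The lemma follows with $A_0=\sup_{|U|\le M_1}|d\mathcal P(U)|$. This constant also covers $\alpha=\emptyset$, since $\mathcal P(0)=0$.
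\end{proof}

\begin{proposition}[Continuation principle]\label{P:continuation}
A smooth solution in geodesic gauge on $[t_0,T)\times\Sigma$, with $T<\infty$ and $\sup_t\|U\|_{C^1}<\infty$, extends smoothly in geodesic gauge beyond $T$.
\end{proposition}

\begin{proof}
By \eqref{E:energy} and induction, every $W_j$ is bounded. By \eqref{E:hyperbolic}, $U$ extends smoothly to $t=T$. The equations for $\he$ and $v$ are linear and homogeneous in these variables, so the frame remains non-degenerate and $v$ remains positive. We therefore obtain smooth data at $t=T$, and they satisfy \eqref{E:constraints}. Take their development in geodesic gauge. It joins smoothly to the given solution, because \eqref{E:hyperbolic} determines all time derivatives at $t=T$.
\end{proof}

\section{Approximate Orbits}\label{S:orbits}

\subsection{The two cases and the exponents}
We treat two situations together.
\begin{description}
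\item[Case I] $\mathcal S$ is any compact subset of $\mathcal B$. We set $\mathcal E=\M$, $\kappa=a$, and $\mu_0=0$.
\item[Case II] Condition \eqref{E:slow} holds and $\mathcal S=\{Y_0\}$. We set $\mathcal E=\M\cup\{Y_0\}$, $\kappa=p$, and $\mu_0=2(b-p)$.
\end{description}
In Case II we have $a>p>1$. In both cases $\kappa-1>\mu_0$, and we define
\begin{equation}\label{E:exponents}
\delta=\tfrac18(\kappa-1-\mu_0),\qquad\mu=\mu_0+2\delta,\qquad\nu=\mu_0+6\delta .
\end{equation}
Thus $\nu=\mu+4\delta$ and $\kappa-1=\nu+2\delta$. At each point of $\mathcal E$, the eigenvalues of $d\F$ have real part at most $\mu_0$, by Lemma \ref{L:spectrum}. The eigenvalues $\kappa_I$ of $K$ at such a point satisfy
\begin{equation}\label{E:kappa}
\kappa_I\ge\kappa,\qquad\kappa_I+\kappa_J-\kappa_L\ge\kappa\quad(I\ne J).
\end{equation}

\subsection{The structure of approximate orbits}

\begin{definition}
The \emph{defect} of a continuous, piecewise $C^1$ curve $Y(\tau)$, $\tau\in[\tau_0,\tau_1)$, is $|Y'-\F(Y)|$. The curve is an \emph{$\eta$-orbit} if its defect and $|\Ham(Y)|$ are at most $\eta$ throughout, and $\dist(Y(\tau_0),\mathcal S)\le\eta$.
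\end{definition}

\begin{lemma}\label{L:orbits}
For every sufficiently small $r>0$, there are $\eta\in(0,r)$ and $M$ with the following property. Every $\eta$-orbit satisfies $|Y|\le M$, and its domain is the union of three consecutive, possibly empty intervals $I_1,I_2,I_3$ such that:
\begin{enumerate}
\item on $I_1$, which is empty in Case I, $|E|<r$ and $|Y-Y_0|\le2r$;
\item $I_2$ has length at most $M$;
\item on $I_3$, $\dist(Y,\M)\le r$.
\end{enumerate}
Suppose also that $\tau_1=\infty$ and that the defect is $O(e^{-\delta\tau})$. Then either $I_1$ is the whole domain and $Y\to Y_0$, or $Y$ converges exponentially to a point of $\M$. The latter convergence is uniform among orbits with a common bound on the defect and on the starting time of $I_3$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the flow of $\F$, and let $d(Y)=\dist(Y,\M)$.

\emph{Step 1: near $\M$.} By Lemma \ref{L:spectrum}, $e^{s\,d\F(Y_n)}$ converges as $s\to\infty$ to a projection onto the tangent space of $\M$. By rotation invariance, the convergence is uniform in $n$. Taylor expansion of $\varphi_s$ at the nearest point of $\M$ then gives $s_*>0$ such that $d(\varphi_{s_*}Y)\le\frac12d(Y)$ whenever $d(Y)$ is small.

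Consider a curve whose defect is at most $\epsilon_j$ on the $j$-th of a sequence of consecutive intervals of length $s_*$. Let $d_j$ be the value of $d$ at the start of that interval. If $d_j$ and $\epsilon_j$ are small, Gronwall's inequality gives $d\le C(d_j+\epsilon_j)$ on the interval, and
\[
d_{j+1}\le\tfrac12d_j+C\epsilon_j .
\]
So there is $r'>0$ such that a curve with small enough defect satisfies $d\le r$ from the first time that $d\le r'$. If the defect decays exponentially, then so does $d$. In that case $Y'$ decays exponentially as well, and $Y$ converges, with the stated uniformity.

\emph{Step 2: compact subsets of $\mathcal B$.} Let $\mathcal X\subset\mathcal B$ be compact. By Proposition \ref{P:attractor}, the exact orbit of each point of $\mathcal X$ reaches $\{d<r'/2\}$. Continuous dependence and a finite covering of $\mathcal X$ give $\eta'$ and $M$ with the following property. A curve with defect at most $\eta'$ that starts within $\eta'$ of $\mathcal X$ reaches $\{d\le r'\}$ within time $M$, unless its domain ends first, and it satisfies $|Y|\le M$ until then. Taking $\mathcal X=\mathcal S$ proves the lemma in Case I.

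\emph{Step 3: near $Y_0$.} In Case II, write $Y-Y_0=(E,\xi)$. By Lemma \ref{L:spectrum} and \eqref{E:ode},
\[
\xi'=\mathcal L_-\xi+O(|\xi|^2+|E|^2+\text{defect}),\qquad E'=\mu_0E+O(|\xi||E|+\text{defect}),
\]
where the eigenvalues of $\mathcal L_-$ are negative. Let $I_1$ be the maximal initial interval on which $|E|<r$. Duhamel's formula and a continuity argument give $|\xi|\le C(r^2+\eta)\le r$ on $I_1$, provided $r$ and then $\eta$ are small.

If $I_1$ ends inside the domain, then at its endpoint $|E|=r$, $|\xi|\le r$, and $|\Ham|\le\eta$. For small $\eta$, this point is within $\eta'$ of the compact set
\[
\mathcal X=\{\Ham=0,\ |E|=r,\ |\xi|\le r\}\subset\mathcal B .
\]
Steps 2 and 1 now provide $I_2$ and $I_3$.

Finally, suppose that $I_1=[\tau_0,\infty)$ and that the defect tends to zero. Let $\bar\xi=\limsup|\xi|$ and $\bar E=\limsup|E|$. Integrate the equation for $\xi$ forward, and integrate the equation for the bounded function $E$ backward from infinity. This gives $\bar\xi\le Cr(\bar\xi+\bar E)$ and $\bar E\le Cr\bar\xi$. For small $r$, both limits vanish.
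\end{proof}

\begin{lemma}[Linear equations along approximate orbits]\label{L:propagator}
Let $\mathcal L(Y)$ be a smooth matrix-valued function whose eigenvalues at all points of $\mathcal E$ have real part less than $\beta\in\mathbb R$. If $r$ is small enough, then there is $C$ such that along every $\eta$-orbit, solutions of $\xi'=\mathcal L(Y)\xi$ satisfy
\[
|\xi(\tau)|\le Ce^{\beta(\tau-\tau')}|\xi(\tau')|\qquad(\tau\ge\tau').
\]
\end{lemma}

\begin{proof}
On a fixed compact neighborhood of $\mathcal E$, the matrix
\[
G(Y)=\int_0^\infty e^{s(\mathcal L(Y)-\beta)^T}e^{s(\mathcal L(Y)-\beta)}\,ds
\]
is smooth and positive definite. It satisfies $(\mathcal L-\beta)^TG+G(\mathcal L-\beta)=-\mathrm{Id}$. Since $\F$ vanishes on $\mathcal E$, we have $|Y'|\le Cr$ on $I_1\cup I_3$. For small $r$, the derivative of $G(Y(\tau))$ therefore has norm at most $1$ there. Hence $e^{-2\beta\tau}\xi^TG\xi$ is non-increasing on $I_1$ and on $I_3$. The interval $I_2$ costs a bounded factor, since its length and $|Y|$ are at most $M$.
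\end{proof}

We now fix $r$ so small that Lemma \ref{L:propagator} applies to the following three linear systems:
\begin{enumerate}
\item[(a)] equation \eqref{E:e}, with $\beta=-\delta$;
\item[(b)] equations \eqref{E:psi} and \eqref{E:S} without the terms containing $D$, with $\beta=-2\delta$;
\item[(c)] $\xi'=d\F(Y)\xi$, with $\beta=\mu-\delta$.
\end{enumerate}
This is possible by \eqref{E:exponents} and \eqref{E:kappa}. Indeed, on $\mathcal E$ the eigenvalues in (a) are $1+\nu-\kappa_I\le-2\delta$. Those in (b) are $1-\kappa_I$ and $1-\kappa_I-\kappa_J+\kappa_L$ with $I\neq J$, and they are at most $1-\kappa\le-8\delta$. Those in (c) have real part at most $\mu_0=\mu-2\delta$.

We also require that $K$ be positive definite on $I_1\cup I_3$, that $|E|>r$ on $I_3$, and in Case II that $r$ be small enough for \eqref{E:flux} below. This fixes $\eta$ and $M$.

\section{The Bootstrap Assumptions and Their Consequences}\label{S:bootstrap}

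Let $A_0$ be the constant of Lemma \ref{L:energy} for $M_1=M+2$. We fix an integer $N\ge6$ such that
\begin{equation}\label{E:N}
\iota:=\frac{A_0+2\mu}{N-2}\le\frac\delta4 .
\end{equation}
Given a number $M_0$, we consider data at time $t_0$ that satisfy, for some choice of the initial frame,
\begin{equation}\label{E:data}
\|U(t_0)\|_{H^N}<M_0,\qquad\sup_\Sigma\dist(Y(t_0),\mathcal S)<\eta,\qquad\sup_\Sigma\big(|Z|+|\he|\big)(t_0)<t_0^{-\delta}.
\end{equation}
From now on $C$ may depend on $M_0$ and $N$. Our bootstrap assumptions on $[t_0,T)\times\Sigma$ are
\begin{equation}\label{E:bootstrap}
|Y|\le M+1,\qquad|Z|+|\he|\le t^{-\delta/2},\qquad|XU|\le t^\mu .
\end{equation}

\begin{proposition}\label{P:improve}
If $t_0$ is large enough, depending on $M_0$, then \eqref{E:data} and \eqref{E:bootstrap} imply
\begin{equation}\label{E:improved}
|Y|\le M,\qquad|Z|+|\he|\le Ct^{-\delta},\qquad|XU|\le Ct^{\mu-\delta/2}\qquad\text{on }[t_0,T)\times\Sigma .
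\end{equation}
\end{proposition}

\begin{proof}
\emph{High-order estimates.} By Lemma \ref{L:energy} and \eqref{E:bootstrap},
\[
W_j'\le(A_0+C_jt^{-4\delta})W_j+C_jt^\mu W_{j-1},\qquad W_0\le C .
\]
The function $t^{-4\delta}$ is integrable with respect to $d\tau=dt/t$. We claim that $W_j\le Ct^{A_0+j\mu}$ for $0\le j\le N$. Indeed, if this holds for $j-1$, then
\[
W_j(t)\le C\Big(\frac t{t_0}\Big)^{A_0}+C\int_{t_0}^t\Big(\frac ts\Big)^{A_0}s^{A_0+j\mu}\,\frac{ds}s\le Ct^{A_0+j\mu}.
\]
In particular $W_N\le Ct^{(N-2)(\mu+\iota)}$. By \eqref{E:interpolation} and the bound $|U|\le M+2$,
\begin{equation}\label{E:C2}
\|U\|_{C^2}\le Ct^{2\mu+2\iota}.
\end{equation}

\emph{Pointwise estimates.} By \eqref{E:Y}, \eqref{E:H}, and \eqref{E:bootstrap}, we have $|\mathcal R|+|\Ham(Y)|\le Ct^{-\delta/2}$. So for large $t_0$, the curve $\tau\mapsto Y(e^\tau,x)$ is an $\eta$-orbit for every $x\in\Sigma$. Lemma \ref{L:orbits} gives $|Y|\le M$. Next, (a) gives
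\[
|\he|\le C(t/t_0)^{-\delta}t_0^{-\delta}=Ct^{-\delta}.
\]
The terms containing $D$ in \eqref{E:psi} and \eqref{E:S} are bounded by $Ct^{\mu-\nu}=Ct^{-4\delta}$. By (b) and Duhamel's formula,
\[
|Z|\le C\Big(\frac t{t_0}\Big)^{-2\delta}t_0^{-\delta}+C\int_{t_0}^t\Big(\frac ts\Big)^{-2\delta}s^{-4\delta}\,\frac{ds}s\le Ct^{-\delta}.
\]

\emph{First derivatives.} We interpolate these two bounds with the bound for $W_N$. Since $N\ge6$ and $\iota\le\delta/4$, inequality \eqref{E:interpolation} yields
\begin{equation}\label{E:XZ}
|XZ|+|X\he|\le Ct^{-3\delta/4}\,t^{\mu+\iota}\le Ct^{\mu-\delta/2}.
\end{equation}
Differentiating \eqref{E:Y} gives $(X_iY)'=d\F(Y)X_iY+X_i\mathcal R$. By \eqref{E:bootstrap}, \eqref{E:C2}, and \eqref{E:XZ},
\[
|X\mathcal R|\le C\big(t^{-\nu+2\mu+2\iota}+|XZ|+|Z|\,|XU|\big)\le Ct^{\mu-\delta/2}.
\]
Since $|XY(t_0)|\le C$ and $\mu-\delta>0$, we conclude from (c) that
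\[
|XY|\le C\Big(\frac t{t_0}\Big)^{\mu-\delta}+C\int_{t_0}^t\Big(\frac ts\Big)^{\mu-\delta}s^{\mu-\delta/2}\,\frac{ds}s\le Ct^{\mu-\delta/2}.\qedhere
\]
\end{proof}

\section{Global Existence}\label{S:global}

\subsection{The global existence theorem}

\begin{theorem}[Global existence]\label{T:global}
Assume \eqref{E:range}. Fix $\Sigma$ and the set $\mathcal S$ of Case I or Case II, and let $\eta$ and $N$ be as above. For every $M_0$ there is $t_*$ with the following property. If $t_0\ge t_*$, then all data satisfying \eqref{E:data} launch a smooth solution of \eqref{E:system} in geodesic gauge on $[t_0,\infty)\times\Sigma$. This solution satisfies \eqref{E:improved} for all $t\ge t_0$.
\end{theorem}

\begin{proof}
For large $t_0$, the inequalities \eqref{E:bootstrap} hold strictly at $t=t_0$, by \eqref{E:data} and Sobolev embedding. Let $T>t_0$ be the largest time such that the solution exists in geodesic gauge and satisfies \eqref{E:bootstrap} on $[t_0,T)$. The constant in \eqref{E:improved} is independent of $t_0$ and $T$, so we may assume that $Ct_*^{-\delta/2}\le\frac12$. Then Proposition \ref{P:improve} strictly improves all three bootstrap assumptions. If $T$ were finite, Proposition \ref{P:continuation} and continuity would extend the solution, together with \eqref{E:bootstrap}, beyond $T$. Hence $T=\infty$.
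\end{proof}

\subsection{On the breakdown of the proof}
If $a\le1$, then the rescaled frame $te_I$ of the KSW solution does not decay, and spatial derivatives are no longer negligible. If \eqref{E:slow} fails, then $XY$ may grow at least as fast as $te_I$ decays along worldlines that stay near $Y_0$. We make no claim about $a\le1$, or about general perturbations of \eqref{E:FLRW} when \eqref{E:slow} fails. Case I does not use \eqref{E:slow}.

\subsection{Future geodesic completeness}

In Case II, the interval $I_2$ depends on the point $x$. An observer could therefore conceivably move so as to stay in the transition region forever. The next lemma rules this out. Causal curves are taken to be piecewise $C^1$ and parametrized by $t$, and we extend them back to $t=t_0$ along $\partial_t$.

\begin{lemma}\label{L:causal}
After increasing $t_*$, the restriction of $Y$ to any future-inextendible causal curve is an $\eta$-orbit on $[\ln t_0,\infty)$ with defect at most $Ct^{-\delta}$. The projection of the curve to $\Sigma$ converges as $t\to\infty$.
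\end{lemma}

\begin{proof}
The tangent is $e_0+\mathrm v^Ie_I$ with $|\mathrm v|\le1$. Since $|e_I^i|\le Ct^{-1-\nu}$, the projection has finite length. Hence it converges, and inextendibility forces $t\to\infty$. Along the curve,
\[
\frac{dY}{d\tau}=\F(Y)+\mathcal R+t^{-\nu}\mathrm v^I\he_I^iX_iY .
\]
By \eqref{E:improved}, the last two terms and $\Ham(Y)$ are bounded by $Ct^{-\delta}$.
\end{proof}

\begin{theorem}[Future geodesic completeness]\label{T:complete}
The maximal globally hyperbolic development of the data in Theorem \ref{T:global} is future causally geodesically complete.
\end{theorem}

\begin{proof}
Consider a future-inextendible causal geodesic in $[t_0,\infty)\times\Sigma$ with affine parameter $s$, and let $u^0=dt/ds>0$. The geodesic equation gives
\[
\frac{d}{d\tau}\ln u^0=-K_{IJ}\mathrm v^I\mathrm v^J .
\]
Apply Lemmas \ref{L:causal} and \ref{L:orbits} to this curve. The right-hand side is non-positive on $I_1\cup I_3$. It is at most $M$ on $I_2$, which has length at most $M$. So $u^0$ is bounded. Since $t\to\infty$, also $s\to\infty$. Finally, every inextendible causal geodesic of the maximal development crosses the initial slice, and its future half is then one of the geodesics just considered.
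\end{proof}

\section{Asymptotics}\label{S:asymptotics}

\subsection{The limiting states}

The \emph{electric flux} through a closed oriented surface $\Gamma\subset\Sigma$ is $\int_{\{t\}\times\Gamma}f^2{*F}$. By \eqref{E:maxwell}, it does not depend on $t$.

\begin{theorem}[Asymptotics]\label{T:asymptotics}
Consider a solution from Theorem \ref{T:global}.

In Case I, there are a continuous map $n:\Sigma\to S^2$ and constants $C',c'>0$ such that
\begin{equation}\label{E:limit}
|Y(t,x)-Y_{n(x)}|+|Z(t,x)|\le C't^{-c'}\qquad\text{on }[t_0,\infty)\times\Sigma .
\end{equation}

In Case II, $Z\to0$ uniformly. Along every future-inextendible causal curve, $Y$ converges either to $Y_0$ or to a point of $\M$. The set $\mathcal U$ of points $x$ for which $Y(t,x)$ converges to a point of $\M$ is open. The second alternative holds for every causal curve whose projection converges to a point of $\mathcal U$. The set $\mathcal U$ meets every closed oriented surface with non-zero electric flux.
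\end{theorem}

\begin{proof}
The bounds for $Z$ are part of \eqref{E:improved}. In Case I, the interval $I_3$ starts no later than $\ln t_0+M$ for every $x$. So Lemmas \ref{L:orbits} and \ref{L:causal} give \eqref{E:limit}. The map $n$ is continuous because the convergence is uniform.

In Case II, the dichotomy follows from the same two lemmas. A point $x$ lies in $\mathcal U$ if and only if $|E(t,x)|>r$ for some $t$. Hence $\mathcal U$ is open, and each of its points has a neighborhood on which $I_3$ starts before a common time. A causal curve that eventually stays in this neighborhood cannot have the limit $Y_0$.

Now let $\Gamma$ be disjoint from $\mathcal U$. Then $|Y-Y_0|\le2r$ on $[t_0,\infty)\times\Gamma$. The area element $dA$ of $\{t\}\times\Gamma$ and the coupling function therefore satisfy
\[
(\ln dA)'\le2p+C_0r,\qquad(\ln f)'=-(2b-1)\chi\le1-2b+C_0r ,
\]
where $C_0$ depends only on $b$. The integrand of the flux is bounded by $t^{-1}f|E|\,dA$. Thus, for a constant $C'$ independent of $t$,
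\begin{equation}\label{E:flux}
\Big|\int_{\{t\}\times\Gamma}f^2{*F}\Big|\le C't^{-2(b-p)+2C_0r}.
\end{equation}
We have chosen $r$ so that $C_0r<b-p$. The right-hand side then tends to zero, and the flux vanishes.
\end{proof}

\begin{remark}\label{R:invariant}
Suppose that $Y\to Y_n$ and $Z\to0$ along a curve. By \eqref{E:einstein}, the eigenvalues of $t^2\Ric^\alpha{}_\beta$ converge to
\[
(P-1)a-2p,\qquad(P-1)a,\qquad(P-1)b,\qquad(P-1)b .
\]
Their ratios do not depend on any gauge, and the first three are distinct. Similarly, the spacetime scalar $-f^2F_{\alpha\beta}F^{\alpha\beta}/(4V)$ converges to $(b-a)/(b+a)>0$.
\end{remark}

\subsection{Perturbations of the background solutions}

We measure the distance between data sets in $H^{N+1}$ for $\bar g$ and $\mathring\phi$, and in $H^N$ for the other fields.

\begin{theorem}[Stability of anisotropic inflation]\label{T:stability}
Assume \eqref{E:range}. There is an integer $N=N(\lambda,\rho)$ such that the following holds for data on $\{1\}\times\T$.
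\begin{enumerate}
\item Fix translation-invariant data with $\tr\bar K>0$ and $\mathring E\ne0$, for example those of \eqref{E:KSW}. All sufficiently close data have future causally geodesically complete developments, and these satisfy \eqref{E:limit}.
\item If \eqref{E:slow} holds, then all data sufficiently close to those of \eqref{E:FLRW} have future causally geodesically complete developments. These satisfy the conclusions of Theorem \ref{T:asymptotics} in Case II.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal S=\M$ in (1) and $\mathcal S=\{Y_0\}$ in (2). Choose $M_0$ larger than $1$ plus the $H^N$ norm of every constant function with value in $\mathcal S$. Let $\tilde U=(\tilde Y,0,\tilde e)$ be the homogeneous solution, with a translation-invariant frame. In (1), Proposition \ref{P:attractor} shows that it is global and that $\dist(\tilde Y,\mathcal S)\to0$. In (2), $\tilde Y=Y_0$.

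In both cases, the least eigenvalue of $\tilde K$ tends to $\kappa$. So \eqref{E:e} gives
\[
|\tilde e|\le t^{1+\nu-\kappa+o(1)}=t^{-2\delta+o(1)} .
\]
We may therefore fix $t_0\ge t_*$ such that $\tilde U(t_0)$ satisfies \eqref{E:data}.

For perturbed data, we obtain the initial frame by applying the Gram-Schmidt process to the background frame. Then $U(1)-\tilde U(1)$ is small in $H^N$. Since $X\tilde U=0$,
\[
(U-\tilde U)'=t^{-\nu}A^I\he_I^iX_i(U-\tilde U)+\mathcal P(U)-\mathcal P(\tilde U).
\]
Let $\Delta=\|U-\tilde U\|_{H^N}$. The proof of Lemma \ref{L:energy} gives $\Delta'\le C'\Delta$ on $[1,t_0]$ as long as $\Delta\le1$, with $C'$ depending only on the background. By Gronwall's inequality and Proposition \ref{P:continuation}, sufficiently close data have solutions that reach $t_0$ and satisfy the open conditions \eqref{E:data}. Theorems \ref{T:global}, \ref{T:complete}, and \ref{T:asymptotics} now apply.
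\end{proof}

\begin{remark}\label{R:data}
There are many inhomogeneous data to which the theorem applies. For example, let $\mathring\phi$ be constant, let $\bar K$ be a constant multiple of $\bar g$, and let $\mathring B=0$. The constraints \eqref{E:constraints} then only require that $\mathring E$ be divergence-free and that $\mathring\pi$ solve the algebraic equation \eqref{E:gauss}. Near the data of \eqref{E:FLRW}, both the metric and the small divergence-free field $\mathring E$ can be chosen freely, and so can the small electric flux.

Taking $\bar g$ flat and $\mathring E$ constant, we see from part (1) that for all $b>p>1$, the FLRW data lie in the closure of an open set of data that develop hair everywhere.
\end{remark}

\subsection{Spatial topologies other than $\T$}

\begin{theorem}\label{T:topology}
Assume \eqref{E:range}. Every closed oriented $3$-manifold $\Sigma$ carries a non-empty set of data, open in the $H^{N+1}\times H^N$ topology for some $N$, whose developments are future causally geodesically complete and satisfy \eqref{E:limit}.
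\end{theorem}

\begin{proof}
By Martinet's theorem \cite{Ma}, $\Sigma$ has a contact form $\omega$. Choose a metric $g_0$ with volume form $\pm\omega\wedge d\omega$, and take the frame $X_i$ to be $g_0$-orthonormal. The Reeb field $\mathsf R$ of $\omega$ is divergence-free and vanishes nowhere. Fix $c_0>0$ with $6c_0^2>2+\max|\mathsf R|_{g_0}^2$. For large $t_0$, define data by
\begin{gather*}
\bar g=t_0^{2a}g_0,\qquad\bar K=c_0t_0^{-1}\bar g,\qquad V(\mathring\phi)=t_0^{-2},\qquad\mathring E=t_0^{-1-a}\mathsf R,\qquad\mathring B=0,\\
t_0\mathring\pi=-\big(6c_0^2-2-|\mathsf R|_{g_0}^2+t_0^{2-2a}R(g_0)\big)^{1/2}.
\end{gather*}
They satisfy \eqref{E:constraints}. Use the frame $e_I=t_0^{-a}X_I$. As $t_0\to\infty$, the function $Y(t_0,\cdot)$ converges smoothly to a map from $\Sigma$ into $\mathcal B$. Let $\mathcal S$ be the image of this map. The functions $Z(t_0)$ and $\he(t_0)$ are $O(t_0^{-2\delta})$ in every $C^j$ norm. So \eqref{E:data} holds in Case I for all large $t_0$, with a fixed $M_0$. For a fixed $t_0\geq t_*$ these conditions are open, and Theorems \ref{T:global}, \ref{T:complete}, and \ref{T:asymptotics} finish the proof.
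\end{proof}

\appendix
\section{Sobolev-Moser Inequalities}

We use two standard inequalities for smooth functions on $\Sigma$; see \cite[Ch.~13]{Ta}. If $|\alpha|+|\beta|\le j$, then
\begin{equation}\label{E:moser}
\|X^\alpha u\,X^\beta w\|_{L^2}\le C_j\big(\|u\|_{L^\infty}\|w\|_{H^j}+\|w\|_{L^\infty}\|u\|_{H^j}\big).
\end{equation}
If $N\ge3$ and $0\le j\le N-2$, then
\begin{equation}\label{E:interpolation}
\|u\|_{C^j}\le C_N\|u\|_{L^\infty}^{1-j/(N-2)}\|u\|_{H^N}^{j/(N-2)} .
\end{equation}
The second inequality combines interpolation between $C^0$ and $C^{N-2}$ with the embedding $H^N\subset C^{N-2}$.

\begin{thebibliography}{99}
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Global aspects of the Cauchy problem in general relativity, Comm. Math. Phys. 14 (1969).
\bibitem{FMO} G. Fournodavlos, E. Marshall, and T. A. Oliynyk, Future stability of perfect fluids with extreme tilt and linear equation of state $p=c_s^2\rho$ for the Einstein-Euler system with positive cosmological constant: the range $\frac13<c_s^2<\frac37$, 2024.
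\bibitem{FRS} G. Fournodavlos, I. Rodnianski, and J. Speck, Stable Big Bang formation for Einstein's equations: the complete sub-critical regime, J. Amer. Math. Soc. 36 (2023).
\bibitem{FS} G. Fournodavlos and J. Smulevici, The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary, Comm. Math. Phys. 385 (2021).
\bibitem{Fr} H. Friedrich, On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure, Comm. Math. Phys. 107 (1986).
\bibitem{HR} J. M. Heinzle and A. D. Rendall, Power-law inflation in spacetimes without symmetry, Comm. Math. Phys. 269 (2007).
\bibitem{HU} J. M. Heinzle and C. Uggla, Monotonic functions in Bianchi models: why they exist and how to find them, Class. Quantum Grav. 27 (2010).
\bibitem{HMT} S. Hervik, D. F. Mota, and M. Thorsrud, Inflation with stable anisotropic hair: is it cosmologically viable?, JHEP 11 (2011), 146.
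\bibitem{KSW} S. Kanno, J. Soda, and M. Watanabe, Anisotropic power-law inflation, JCAP 12 (2010), 024.
\bibitem{KM} Y. Kitada and K. Maeda, Cosmic no-hair theorem in power-law inflation, Phys. Rev. D 45 (1992).
\bibitem{Le} M. Leimbacher, Stability of de Sitter space and expansion at the conformal boundary, arXiv:2605.03481.
\bibitem{LEUW} W. C. Lim, H. van Elst, C. Uggla, and J. Wainwright, Asymptotic isotropization in inhomogeneous cosmology, Phys. Rev. D 69 (2004).
\bibitem{LI} X. Luo and J. Isenberg, Power law inflation with electromagnetism, Ann. Physics 334 (2013).
\bibitem{MR} A. Maleknejad and E. Richardson, de Sitter spacetime: geometry, causal structure, and quantum fields, arXiv:2609.30453.
\bibitem{MS} A. Maleknejad and M. M. Sheikh-Jabbari, Revisiting cosmic no-hair theorem for inflationary settings, Phys. Rev. D 85 (2012).
\bibitem{Ma} J. Martinet, Formes de contact sur les vari\'et\'es de dimension 3, Lecture Notes in Math. 209, Springer, 1971.
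\bibitem{Ol} T. A. Oliynyk, On the fractional density gradient blow-up conjecture of Rendall, Comm. Math. Phys. 405 (2024).
\bibitem{Ri08} H. Ringstr\"om, Future stability of the Einstein-non-linear scalar field system, Invent. Math. 173 (2008).
\bibitem{Ri09} H. Ringstr\"om, Power law inflation, Comm. Math. Phys. 290 (2009).
\bibitem{RS} I. Rodnianski and J. Speck, The nonlinear future stability of the FLRW family of solutions to the irrotational Euler-Einstein system with a positive cosmological constant, J. Eur. Math. Soc. 15 (2013).
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III}, 2nd ed., Springer, 2011.
\bibitem{Wald} R. M. Wald, Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant, Phys. Rev. D 28 (1983).
\bibitem{WKS09} M. Watanabe, S. Kanno, and J. Soda, Inflationary universe with anisotropic hair, Phys. Rev. Lett. 102 (2009).
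\bibitem{WKS10} M. Watanabe, S. Kanno, and J. Soda, The nature of primordial fluctuations from anisotropic inflation, Prog. Theor. Phys. 123 (2010).
\bibitem{YS} G. Yoneda and H. Shinkai, Symmetric hyperbolic system in the Ashtekar formulation, Phys. Rev. Lett. 82 (1999).
\end{thebibliography}

\end{document}
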